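\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}

\title{A Gaussian criterion for the continuity of local times of superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine when the local time of a superprocess with finite variance branching and L\'evy spatial motion is continuous. If $\Psi$ is the exponent of the motion, the total local time is continuous if and only if the stationary Gaussian field with spectral density $|1+\Psi|^{-2}$ is continuous. For symmetric motions the same condition is equivalent to joint continuity in time and space. We also obtain the exact uniform modulus of continuity, with its constant, for the local time of super-Brownian motion in $d=2$ and $d=3$.
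\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $Y$ be a L\'evy process in $\R^d$ with $Ee^{i\theta\cdot Y_t}=e^{-t\Psi(\theta)}$, semigroup $(P_t)$ and generator $\cA$. The superprocess $X$ with motion $Y$ and finite initial measure $\mu$ is characterized by the following martingale problem (Perkins (2002), II.5). For smooth bounded $f$ with bounded derivatives,
\begin{equation}\label{mp}
X_t(f)=\mu(f)+M_t(f)+\int_0^tX_s(\cA f)\,ds,\qquad [M(f)]_t=\int_0^tX_s(f^2)\,ds,
\end{equation}
where $M$ is a continuous orthogonal martingale measure. We write $P_\mu$ for the law of $X$ and $\N_x$ for the canonical measure of a cluster started at $x$. The extinction time $\zeta$ is a.s.\ finite, so the occupation measures
\[
\cO_t=\int_0^tX_s\,ds,\qquad 0\le t\le\infty,
\]
are finite. A density $x\mapsto L_t^x$ of $\cO_t$ is called a local time, and $L_\infty$ is the total local time.

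For the local time of $Y$ itself, the continuity problem was solved by Barlow and Hawkes (1985) and Barlow (1988). Marcus and Rosen (1992) explained the answer for symmetric Markov processes through Dynkin's isomorphism theorem. For superprocesses the corresponding problem has, as far as we know, remained open.

Iscoe (1986) and Sugitani (1989) constructed the local time of super-Brownian motion in $d\le3$, and Sugitani proved its joint continuity. Hong (2018) proved joint continuity under the canonical measure. Tanaka formulae were obtained by Barlow, Evans and Perkins (1991) and Adler and Lewin (1992). H\"older continuity for other motions and environments is due to Krone (1993), Dawson, Vaillancourt and Wang (2021), Hambly and Koepernik (2023) and Cheng, Hong and Yao (2025). These continuity results give sufficient conditions, based on power law moment estimates. Mytnik and Perkins (2003) found discontinuous local times, but for branching with infinite variance.

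Our criterion involves the probability measure
\[
G=\int_0^\infty e^{-t}P(Y_t\in\cdot)\,dt,
\]
whose Fourier transform is $1/(1+\Psi)$. If $\int|1+\Psi|^{-2}d\theta<\infty$, then $G$ has a density $g\in L^2(\R^d)$. In that case let $W$ be a white noise on $\R^d$ and put
\[
Z(x)=\int g(x-y)\,W(dy),\qquad
\rho(x)^2=E\big(Z(x)-Z(0)\big)^2=\frac{2}{(2\pi)^d}\int\frac{1-\cos(\theta\cdot x)}{|1+\Psi(\theta)|^2}\,d\theta .
\]
Let $\mathcal N(u)$ be the least number of balls of radius $u$, for the metric $\rho(x-y)$, that cover $[0,1]^d$. Our condition is
\begin{equation}\label{G}\tag{G}
\int_{\R^d}\frac{d\theta}{|1+\Psi(\theta)|^2}<\infty
\qquad\text{and}\qquad
\int_0^1\sqrt{\log\mathcal N(u)}\,du<\infty .
\end{equation}
Its meaning for $Z$ is classical; see Ledoux and Talagrand (1991), Chapters 11 and 13.

\begin{thmx}[Dudley, Fernique]\label{tA}
Assume $g\in L^2$. The following are equivalent: the entropy integral in \eqref{G} is finite; $Z$ has a continuous version; $E\max_F|Z|$ is bounded over the finite sets $F\subset[0,1]^d$.
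\end{thmx}

\subsection{Main results}

\noindent\textbf{Notation.} We write $m$ for Lebesgue measure, $m_B$ for its restriction to $B$, and $|\nu|$ for the total variation of a measure $\nu$. For a function $f$ we put $f^x(y)=f(x-y)$. Symmetric matrices are ordered as quadratic forms. The letters $c,C$ denote positive constants that may vary.

\begin{theorem}\label{t1}
Let $Y$ be any L\'evy process, and let $\mu\ne0$ have a bounded density with compact support. The following hold $P_\mu$-a.s., and also $\N_x$-a.e.\ for every $x$.
\begin{itemize}
\item[(a)] If \eqref{G} holds, then $\cO_\infty$ has a bounded continuous density.
\item[(b)] If \eqref{G} fails, then there is no ball $B$ and no $\ell>0$ such that $\cO_\infty\ge\ell m_B$. In particular, $\cO_\infty$ has no continuous density on any open set that it charges.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Let $Y$ be symmetric and let $\mu$ be as in Theorem \ref{t1}. Under $P_\mu$, and under each $\N_x$, there is a local time that is jointly continuous on $[0,\infty]\times\R^d$ if and only if \eqref{G} holds.
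\end{theorem}

The next example shows that a local time can exist without being continuous.

\begin{corollary}\label{c1}
Let $d\le3$ and let $Y$ be symmetric with $\Psi(\theta)\asymp|\theta|^{d/2}(\log|\theta|)^a$ for large $|\theta|$. Let $\mu$ be as above. If $a>1$, the local time is $P_\mu$-a.s.\ jointly continuous. If $1/2<a\le1$, then $P_\mu$-a.s.\ $L_\infty$ exists and is square integrable, but its essential infimum on every ball is $0$.
\end{corollary}

\begin{remark}
(a) Symmetry cannot simply be dropped from Theorem \ref{t2}. For $Y_t=t$ on $\R$, the field $Z$ is an Ornstein--Uhlenbeck process, so \eqref{G} holds. But $X_t$ is atomic, and $L_t$ jumps at its atoms.

(b) Applied under $\N_0$ to the space-time motion $(t,Y_t)$, Theorem \ref{t1} gives a necessary and sufficient condition for $X_t(dx)\,dt$ to have a continuous density.

(c) When \eqref{G} fails we do not prove that the local time is unbounded. We leave this question open.
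\end{remark}

\subsection{The exact modulus for super-Brownian motion}

Now let $Y$ be standard Brownian motion. In $d=1$ the local time is differentiable away from the atoms of $\mu$, and Le Gall and Perkins (2023) describe its derivative by a stochastic differential equation. In $d=2,3$, Sugitani's moment bounds give H\"older continuity of every order below $2-d/2$, and Merle (2006) studied the law of the increments at a fixed point. We prove the analogue of the exact modulus of Ray (1963) for Brownian local time. Put
\[
\omega_2(\delta)=\frac{2}{\sqrt\pi}\,\delta\log\frac1\delta,\qquad
\omega_3(\delta)=\Big(\frac6\pi\,\delta\log\frac1\delta\Big)^{1/2},\qquad
\Omega_D(f,\delta)=\sup_{\substack{x,y\in D\\|x-y|\le\delta}}\frac{|f(x)-f(y)|}{\omega_d(\delta)} .
\]
Let $\mu$ be any finite measure, and let $U$ be an open set on which $\mu$ has a bounded density. For example, $U$ may be the complement of the support of $\mu$. By Theorem 3 of Sugitani (1989), $L$ has a jointly continuous version on $[0,\infty)\times U$.

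\begin{theorem}\label{t3}
Let $X$ be super-Brownian motion in $d=2$ or $3$, and let $0<t\le\infty$. Then $P_\mu$-a.s., for every closed ball $D\subset U$ of positive radius,
\[
\lim_{\delta\downarrow0}\Omega_D(L_t,\delta)=\max_{x\in D}\sqrt{L_t^x}.
\]
\end{theorem}

\noindent\textbf{Organization of the paper.} The Tanaka formula expresses the local time through a martingale whose bracket is an integral against that same local time. An upper or lower bound on the local time therefore gives a comparison with $Z$. Section 2 sets up this comparison and proves Theorem \ref{t1}. It also derives Theorem \ref{t3} from two propositions, which are proved in Section 4 and Appendix A. Section 3 proves Theorem \ref{t2} and Corollary \ref{c1}.

\section{Proof of the Main Results}

\subsection{Tanaka formula and Gaussian comparison}

Let $\phi$ be an even smooth probability density supported in the unit ball. Put $\phi_\eps=\eps^{-d}\phi(\cdot/\eps)$ and $g_\eps=G*\phi_\eps$. The function $g_\eps$ is defined whether or not $G$ has a density, and $(1-\cA)g_\eps^x=\phi_\eps^x$. So \eqref{mp} gives, for $0\le t\le\infty$,
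\begin{equation}\label{tan}
\cO_t*\phi_\eps(x)=(\mu+\cO_t-X_t)*g_\eps(x)+M_t(g_\eps^x).
\end{equation}
We also need a discounted version. Define
\[
\Lambda_t=\int_0^te^{-s}X_s\,ds,\qquad A_t=\int_0^te^{-2s}X_s\,ds,\qquad
N_t(f)=\int_0^t\!\!\int e^{-s}f(y)\,M(ds,dy).
\]
For bounded $f$, the martingale $N(f)$ is bounded in $L^2$ and $[N(f)]_t=A_t(f^2)$. Integration by parts in \eqref{mp} gives
\begin{equation}\label{dtan}
\Lambda_t*\phi_\eps(x)+e^{-t}X_t*g_\eps(x)=\mu*g_\eps(x)+N_t(g_\eps^x).
\end{equation}
Note that $e^{-2\zeta}\cO_t\le A_t\le\Lambda_t\le\cO_t$.

Part (a) of the next lemma is due to Maurey; it appears in Section 3 of Eldan and Lehec (2014). Part (b) is a bound in the opposite direction. Its proof uses the convexity argument familiar from Hajek (1985).

\begin{lemma}\label{comp}
Let $J$ be a continuous $L^2$-bounded martingale in $\R^n$ with $J_0=0$. Let $\Gamma$ be a centered Gaussian vector with covariance $\Sigma$.
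\begin{itemize}
\item[(a)] If $[J]_\infty\le\Sigma$ a.s., then $E\Phi(J_\infty)\le E\Phi(\Gamma)$ for every convex $\Phi$ of at most exponential growth.
\item[(b)] Let $(\Sigma_t)$ be a continuous, adapted, nonincreasing process of nonnegative matrices with $\Sigma_0=\Sigma$. If $[J]_t+\Sigma_t$ is nondecreasing, then
\[
P(\Sigma_\infty=0)\,E\max_i\Gamma_i^+\le E\max_i(J_{\infty,i})^+ .
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of (b)]
Let $\Phi(v)=\max_iv_i^+$ and $u(v,S)=E\Phi(v+S^{1/2}\chi)$, where $\chi$ is a standard Gaussian vector. For positive definite $S$, the function $u$ is smooth and satisfies $\partial_Su=\frac12\nabla_v^2u\ge0$. Its gradient in $v$ is bounded. By It\^o's formula, the drift of $u(J_t,\Sigma_t+\eps I)$ is
\[
\tfrac12\operatorname{tr}\big(\nabla_v^2u\;d([J]_t+\Sigma_t)\big)\ge0 .
\]
Take means and let $\eps\downarrow0$ to get $u(0,\Sigma)\le Eu(J_\infty,\Sigma_\infty)$.

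Since $\Phi$ is subadditive, $u(v,S)\le\Phi(v)+u(0,S)$. Also $u(0,0)=0$, and $u(0,S)\le u(0,\Sigma)$ for $S\le\Sigma$ by Jensen's inequality. Hence
\[
u(0,\Sigma)\le E\Phi(J_\infty)+P(\Sigma_\infty\ne0)\,u(0,\Sigma).\qedhere
\]
\end{proof}

For $h\in L^2(\R^d)$ write $h*W(x)=\int h(x-y)W(dy)$, and let $\cS(h)$ be the supremum of $E\max_F|h*W|$ over finite $F\subset[0,1]^d$. Stationarity and the triangle inequality give, for every finite signed measure $\nu$,
\begin{equation}\label{conv}
\cS(\nu*h)\le|\nu|\,\cS(h).
\end{equation}

\begin{lemma}\label{loc}
\begin{itemize}
\item[(a)] Condition \eqref{G} holds if and only if $\limsup_{\eps\downarrow0}\cS(g_\eps)<\infty$. In that case $\cS(g-g_\eps)\to0$.
\item[(b)] For every $r>0$ there are finite measures $H_r,\kappa_r,\nu_r$ such that $H_r$ is supported in $\overline B(0,r)$, $|\kappa_r|<1$, and
\[
H_r=G-\kappa_r*G,\qquad G=\nu_r*H_r .
\]
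\end{itemize}
\end{lemma}

\begin{proof}
(a) If the $\limsup$ is finite, then $\|g_\eps\|_2$ stays bounded. Hence $G$ has a density $g\in L^2$ and $g_\eps\to g$ in $L^2$. It follows that $\cS(g)<\infty$, and Theorem \ref{tA} gives \eqref{G}. Conversely, under \eqref{G} the field $Z$ is continuous and its suprema over compact sets are integrable. Since $g_\eps*W=\phi_\eps*Z$, dominated convergence gives $\cS(g-g_\eps)\to0$.

(b) Let $\tau=\inf\{t:|Y_t|>r\}$, which is a.s.\ positive. Put
\[
H_r=E\int_0^\tau e^{-t}\delta_{Y_t}\,dt,\qquad
\kappa_r=E[e^{-\tau}\delta_{Y_\tau};\tau<\infty],\qquad
\nu_r=\sum_{n\ge0}\kappa_r^{*n}.
\]
The strong Markov property gives $G=H_r+\kappa_r*G$. Iterating gives the second identity.
\end{proof}

In Sections 2.2, 2.3 and 3, the measure $\mu$ is as in Theorem \ref{t1} and $b$ is a bound for its density.

\subsection{Necessity (Theorem \ref{t1}(b))}

Suppose that, with positive probability, $\cO_\infty$ dominates a positive multiple of Lebesgue measure on some ball. We must prove \eqref{G}. Since $A_\infty\ge e^{-2\zeta}\cO_\infty$, there are a deterministic ball $B=B(x_0,3r)$ and a number $\ell>0$ such that
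\[
p=P_\mu(A_\infty\ge\ell m_B)>0 .
\]
Fix $\eps<r$ and arbitrary points $x_1,\dots,x_n\in\R^d$. Let $f$ be the column vector with entries $g_\eps^{x_i}$, and set
\[
J_t=-N_t(f),\qquad \Sigma_t=\int ff^{\mathsf T}\,d(\ell m_B-A_t)^+ .
\]
The process $\Sigma_t$ is continuous, adapted and nonincreasing, and $P_\mu(\Sigma_\infty=0)\ge p$. Moreover,
\[
[J]_t+\Sigma_t=\int ff^{\mathsf T}\,d(A_t\vee\ell m_B)
\]
is nondecreasing. The matrix $\Sigma_0$ is the covariance of $(\sqrt\ell\,V(x_i))_i$, where $V(x)=\int_Bg_\eps(x-y)W(dy)$.

The left side of \eqref{dtan} is nonnegative, so every coordinate of $J_\infty$ is at most $b$. Lemma \ref{comp}(b) and the symmetry of $V$ now give
\begin{equation}\label{key}
E\max_i|V(x_i)|\le\frac{2b}{p\sqrt\ell}.
\end{equation}

The bound \eqref{key} holds for every finite subset of $\R^d$, and so for all its translates. By Lemma \ref{loc}(b), the field
\[
V(x)-\int V(x-z)\,\kappa_r(dz)=\int_B(H_r*\phi_\eps)(x-y)\,W(dy)
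\]
therefore satisfies \eqref{key} with twice the constant. For $x\in B(x_0,r)$ the integrand on the right vanishes outside $B$. On that ball the field thus equals the stationary field $(H_r*\phi_\eps)*W$.

Cover $[0,1]^d$ by finitely many balls of radius $r$ to get $\sup_{\eps<r}\cS(H_r*\phi_\eps)<\infty$. Since $g_\eps=\nu_r*H_r*\phi_\eps$, condition \eqref{G} follows from \eqref{conv} and Lemma \ref{loc}(a). This proves Theorem \ref{t1}(b) under $P_\mu$. \qed

\subsection{Sufficiency (Theorem \ref{t1}(a))}

Assume \eqref{G}. We first prove boundedness, working on $\T=\R^d/\Z^d$ so that the Gaussian supremum is finite. A bar denotes the periodization of a function or the image of a measure on $\T$. Let $\overline W$ be a white noise on $\T$.

\medskip\noindent\emph{Step 1: the periodized Gaussian field.} Take $r=1/8$. By Lemma \ref{loc}(b) and \eqref{conv}, $H_r$ has a density $h_r\in L^2$ with $\cS(h_r)\le2\cS(g)$. Since $h_r$ is supported in $\overline B(0,1/8)$, the fields $\bar h_r*\overline W$ and $h_r*W$ have the same covariance on sets of diameter at most $1/2$. As $\bar g=\nu_r*\bar h_r$, we get $\bar g\in L^2(\T)$ and
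\[
\bar\cS:=\sup_{F\subset\T\text{ finite}}E\max_F|\bar g*\overline W|<\infty .
\]

\noindent\emph{Step 2: boundedness.} Let $\bar b$ bound the density of $\bar\mu$. Formula \eqref{dtan} holds equally for the smooth periodic function $\bar g_\eps$, and gives
\begin{equation}\label{per}
\bar\Lambda_t*\phi_\eps(x)\le\bar b+N_t(\bar g_\eps^x).
\end{equation}
Fix $K>\bar b$ and let $T=\inf\{t:\max_\T\bar\Lambda_t*\phi_\eps\ge K\}$. By continuity, $\bar A_T*\phi_\eps\le K$. For a finite combination $h=\sum_ic_i\bar g^{x_i}$ we have $\sum_ic_i\bar g_\eps^{x_i}=h*\phi_\eps$, and Jensen's inequality gives
\[
[N(h*\phi_\eps)]_T\le\bar A_T(h^2*\phi_\eps)=\int_\T h^2\,(\bar A_T*\phi_\eps)\,dm\le K\|h\|^2_{L^2(\T)} .
\]
So the bracket of the stopped vector $(N(\bar g_\eps^{x_i}))_i$ is at most $K$ times the covariance of $(\bar g*\overline W(x_i))_i$. By Lemma \ref{comp}(a),
\[
E_\mu\sup_{x\in\mathbb Q^d}|N_T(\bar g_\eps^x)|\le\sqrt K\,\bar\cS .
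\]
On $\{T<\infty\}$ this supremum is at least $K-\bar b$, by \eqref{per}. Therefore
\[
P_\mu\Big(\max_\T\bar\Lambda_\infty*\phi_\eps>K\Big)\le\frac{\sqrt K\,\bar\cS}{K-\bar b}\qquad\text{for every }\eps .
\]
As $\eps\downarrow0$, the maximum converges to the $L^\infty$ norm of the density of $\bar\Lambda_\infty$, or to $\infty$ if there is no bounded density. Use Fatou's lemma and then let $K\to\infty$. This shows that $\bar\Lambda_\infty$ has a bounded density a.s. Hence so does $\cO_\infty\le e^\zeta\Lambda_\infty$.

\medskip\noindent\emph{Step 3: continuity.} Define the stopping times $T_K=\inf\{t:\cO_t\not\le Km\}$. Then
\begin{equation}\label{TK}
\cO_{T_K}\le Km,\qquad\lim_{K\to\infty}P_\mu(T_K=\infty)=1 .
\end{equation}
Thus $[M(h)]_{T_K}\le K\|h\|_2^2$. For any unit cube $Q$, Lemma \ref{comp}(a) and Lemma \ref{loc}(a) give
\begin{equation}\label{cauchy}
E_\mu\sup_{x\in Q\cap\mathbb Q^d}\big|M_{T_K}(g_\eps^x-g_{\eps'}^x)\big|\le\sqrt K\,\cS(g_\eps-g_{\eps'})\to0\qquad\text{as }\eps,\eps'\downarrow0 .
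\end{equation}
Also $(\mu+\cO_\infty)*g_\eps$ converges uniformly, because $\mu+\cO_\infty$ has a bounded density and $g_\eps\to g$ in $L^1$. By \eqref{tan} with $t=\infty$, the continuous functions $\cO_\infty*\phi_\eps$ are Cauchy in probability for locally uniform convergence. Their limit is a continuous density of $\cO_\infty$. This proves Theorem \ref{t1}(a) under $P_\mu$. \qed

\subsection{Passage to the canonical measure}\label{scan}

Under $P_\mu$, the process $X$ is the sum of the points of a Poisson process $\Pi$ with intensity $\N_\mu=\int\N_x\,\mu(dx)$ (Perkins (2002), Theorem II.7.3). If $P(\Pi\in\mathcal B)=0$, the Mecke formula gives
\[
\int P(\Pi+\delta_{X'}\in\mathcal B)\,\N_\mu(dX')=E\sum_{X'\in\Pi}1_{\mathcal B}(\Pi)=0 .
\]
So for $\N_\mu$-a.e.\ cluster $X'$, an almost sure property of $X$ also holds almost surely for $X+X'$.

If $X$ and $X+X'$ both have bounded continuous local times, then so does $X'$, by subtraction. If the occupation measure of $X'$ dominates $\ell m_B$, then so does that of $X+X'$. Hence both parts of Theorem \ref{t1} hold $\N_x$-a.e.\ for $\mu$-a.e.\ $x$, and then for every $x$ by translation. \qed

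\subsection{The exact modulus (Theorem \ref{t3})}

Here $Y$ is standard Brownian motion and $d=2$ or $3$. We will consider random fields $V$ on $\R^d$ such that
\begin{equation}\label{subg}
P\big(|V(x)-V(y)|>a\rho(x-y)\big)\le2e^{-a^2/2}\qquad\text{for all }a>0\text{ and }x,y\in\R^d.
\end{equation}

\begin{proposition}\label{pG}
Let $D$ be a closed ball of positive radius. A field satisfying \eqref{subg} has a continuous version, and $\limsup_{\delta\downarrow0}\Omega_D(V,\delta)\le1$ a.s. For the Gaussian field $Z$ we have $\lim_{\delta\downarrow0}\Omega_D(Z,\delta)=1$ a.s.
\end{proposition}

\begin{proposition}\label{pC}
Let $0<t<\infty$, $\ell\ge0$ and $\eta>0$. Let $B\subset U$ be a closed ball, and let $B'$ be the concentric closed ball of half its radius. On an enlarged probability space there are continuous fields $\widetilde Z$ and $R$ with the following properties.
\begin{itemize}
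\item[(i)] $\widetilde Z$ has the law of $\sqrt\ell\,Z$, and $R/\sqrt\eta$ satisfies \eqref{subg}.
\item[(ii)] A.s.\ on the event $\mathcal E=\{\ell\le L_t^y\le\ell+\eta\text{ for all }y\in B\}$, we have $\Omega_{B'}(L_t-\widetilde Z-R,\delta)\to0$ as $\delta\downarrow0$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t3}]
We may take $t<\infty$, since $L_\infty=L_n$ for every integer $n\ge\zeta$. The two propositions show that, a.s.\ on $\mathcal E$,
\begin{equation}\label{sand}
\sqrt\ell-\sqrt\eta\le\liminf_{\delta\downarrow0}\Omega_{B'}(L_t,\delta)\le\limsup_{\delta\downarrow0}\Omega_{B'}(L_t,\delta)\le\sqrt\ell+\sqrt\eta .
\end{equation}
This holds simultaneously for all rational $\ell,\eta$ and all balls $B$ with rational center and radius.

Fix $D$ and a rational $\eta>0$, and put $L^*=\max_DL_t$. By continuity, $D$ is covered by the interiors of finitely many such balls $B'$, each meeting $D$, for which $\mathcal E$ occurs with some rational $\ell$. These values satisfy $\ell\le L^*$. For small $\delta$, any two points of $D$ within distance $\delta$ lie in a common $B'$. So \eqref{sand} gives $\limsup\Omega_D(L_t,\delta)\le\sqrt{L^*}+\sqrt\eta$.

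There is also such a ball $B\subset D$ for which $\mathcal E$ occurs with a rational $\ell\ge(L^*-2\eta)^+$. Hence $\liminf\Omega_D(L_t,\delta)\ge\sqrt{(L^*-2\eta)^+}-\sqrt\eta$. Let $\eta\downarrow0$.
\end{proof}

\section{Joint Continuity for Symmetric Motions (Theorem \ref{t2})}

A jointly continuous local time gives a continuous density of $\cO_\infty\neq0$. So necessity follows from Theorem \ref{t1}(b). Now assume \eqref{G}. By the argument of Section \ref{scan}, it is enough to work under $P_\mu$.

We use two standard facts. The first is the representation (Perkins (2002), II.5)
\begin{equation}\label{green}
X_t(f)=\mu(P_tf)+\int_0^t\!\!\int P_{t-s}f(y)\,M(ds,dy).
\end{equation}
The second is the maximal theorem for symmetric Markov semigroups (Stein (1970), Chapter III). It states that $h^*=\sup_{u\ge0}|P_uh|$ satisfies $\|h^*\|_2\le C_*\|h\|_2$. Together with \eqref{TK}, it shows that for $h\in L^2\cap C_0$ and any integrand with $|F(s,y)|\le h^*(y)$,
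\begin{equation}\label{stein}
\int_0^{T_K}X_s\big(F(s,\cdot)^2\big)\,ds\le\cO_{T_K}\big((h^*)^2\big)\le C_*^2K\|h\|_2^2 .
\end{equation}

\subsection{Continuity at a fixed time}

Substitute \eqref{green} with $f=g_\eps^x$ into \eqref{tan}. Apply \eqref{stein} to linear combinations of the functions $g_\eps^x-g_{\eps'}^x$. By Lemma \ref{comp}(a), the new stochastic integral, stopped at $T_K$, satisfies \eqref{cauchy} with an extra factor $C_*$. The term $\mu(P_tg_\eps^x)$ converges uniformly in $x$, since $\mu P_t$ has a bounded density. As in Step 3 above, $\cO_t$ a.s.\ has a continuous density $L_t$ for each fixed $t$.

\subsection{Increments in time}

For $\beta>1$ let $G_\beta=\int_0^\infty e^{-\beta t}P(Y_t\in\cdot)\,dt$. It has a density $k_\beta\le g$. Put $\sigma_\beta=\|k_\beta\|_2$.

\begin{lemma}\label{small}
As $\beta\to\infty$, we have $\cS(k_\beta)\to0$ and $\sigma_\beta^2\log\beta\to0$.
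\end{lemma}

\begin{proof}
The resolvent equation gives
\[
k_\beta=\big(\delta_0-(\beta-1)G_\beta\big)*(g-g_\eps)+G_\beta*\phi_\eps .
\]
By \eqref{conv}, $\cS(k_\beta)\le2\cS(g-g_\eps)+\cS(\phi_\eps)/\beta$. Let $\beta\to\infty$ and then $\eps\downarrow0$ to get the first claim.

Let $q$ be the covariance function of $k_\beta*W$. Since $\Psi\ge0$,
\[
\int q^2\,dm=(2\pi)^{-d}\int(\beta+\Psi)^{-4}\,d\theta\le\beta^{-2}\sigma_\beta^2 .
\]
Hence $m(q>\sigma_\beta^2/2)\le4\beta^{-2}\sigma_\beta^{-2}$. A maximal subset of $[0,1]^d$ with pairwise covariances at most $\sigma_\beta^2/2$ therefore has at least $\beta^2\sigma_\beta^2/4$ points. For large $\beta$, either $\sigma_\beta^2\le1/\beta$, or Sudakov's inequality gives $\sigma_\beta^2\log(\beta/4)\le C\cS(k_\beta)^2$. The second claim follows.
\end{proof}

Fix $t\ge0$ and put $f=(k_\beta*\phi_\eps)^x$, so that $(\beta-\cA)f=\phi_\eps^x$. Apply \eqref{mp} after time $t$, with discount rate $\beta$, and use \eqref{green} at time $t$. This gives
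\[
\int_t^\infty e^{-\beta(s-t)}X_s*\phi_\eps(x)\,ds=\mu(P_tf)+\int_0^\infty\!\!\int F(s,y)\,M(ds,dy),
\]
where $F(s,\cdot)=P_{t-s}f$ for $s\le t$ and $F(s,\cdot)=e^{-\beta(s-t)}f$ for $s>t$.

The left side is at least $e^{-1}(L_{t+1/\beta}-L_t)*\phi_\eps(x)$, and $\mu(P_tf)\le b/\beta$. The integrand $F$ is linear in $f$ and bounded by $f^*$. By \eqref{stein}, for any finite set of points $x$, the stochastic integrals stopped at $T_K$ have bracket at most the covariance of $K_*\,k_\beta*W$, where $K_*=C_*\sqrt K$.

Use Lemma \ref{comp}(a) with $\Phi(v)=\exp(\lambda\max_iv_i)$. By Gaussian concentration, for points in a unit cube $Q$ the resulting expectation is at most
\[
\exp\big(\lambda K_*\cS(k_\beta)+\lambda^2K_*^2\sigma_\beta^2/2\big).
\]
Apply Markov's inequality, exhaust the rational points of $Q$, and let $\eps\downarrow0$. For every $a>0$ and $t\ge0$ we obtain
\[
P_\mu\Big(\max_Q(L_{t+1/\beta}-L_t)>e\big(b/\beta+K_*\cS(k_\beta)+a\big),\ T_K=\infty\Big)
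\le\exp\Big(-\frac{a^2}{2K_*^2\sigma_\beta^2}\Big).
\]
By Lemma \ref{small}, the right side is $o(1/\beta)$. Take $\beta=2^j$ and sum over $t=i2^{-j}\le n$. With \eqref{TK}, this shows that for every $n$,
\[
\max_{0\le i\le n2^j}\ \max_Q\big(L_{(i+1)2^{-j}}-L_{i2^{-j}}\big)\to0\quad\text{in probability as }j\to\infty .
\]

For dyadic $t$, the functions $L_t$ are continuous in $x$ and nondecreasing in $t$. The last display therefore holds a.s.\ along a subsequence, and $L$ extends to a jointly continuous function on $[0,\infty)\times\R^d$. The extension is a density of $\cO_t$ for every $t$, and it is constant in $t$ after $\zeta$. This proves Theorem \ref{t2}. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
For $a>1/2$ we have $g\in L^2$. By \eqref{dtan},
\[
E_\mu\|\Lambda_\infty*\phi_\eps\|_2^2\le2b\mu(1)+\mu(1)\|g\|_2^2 .
\]
Fatou's lemma shows that $\Lambda_\infty$, and hence $\cO_\infty$, a.s.\ has a square integrable density. The formula for $\rho$ gives $\rho(x)^2\asymp(\log(1/|x|))^{1-2a}$ for small $x$. So $\log\mathcal N(u)\asymp u^{-2/(2a-1)}$, and \eqref{G} holds exactly when $a>1$. Now apply Theorems \ref{t1}(b) and \ref{t2}.
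\end{proof}

\section{Coupling with the Gaussian Field (Proposition \ref{pC})}

In the Brownian case $g$ is smooth away from $0$, and $g$ and its derivatives decay exponentially. Also $|\nabla g(x)|\le C|x|^{1-d}$.

\subsection{The regular terms}

The finite measures $\mu$ and $\cO_t$ have bounded densities near $B$. Since $\nabla g$ is locally integrable, $(\mu+\cO_t)*g$ is Lipschitz on $B'$.

As in Hong (2018, Section 2), we control $X_t*g$ with the mass bound of Perkins (2002, Theorem III.3.4). That bound implies that a.s.\ $\sup_xX_t(B(x,r))\le C(\omega)r^{7/4}$ for $r\le1$. Summing over dyadic annuli gives
\[
\sup_x\int|x-y|^{-s}X_t(dy)<\infty\qquad\text{for }0<s<7/4 .
\]
In $d=2$, take $s=1$ to see that $X_t*g$ is Lipschitz. In $d=3$, we have
\[
|g(x)-g(x')|\le C|x-x'|^{2/3}\big(|x|^{-5/3}+|x'|^{-5/3}\big),
\]
so $X_t*g$ is H\"older continuous of order $2/3$. In both cases $\Omega_{B'}(X_t*g,\delta)\to0$.

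The measure $E_\mu\cO_t$ is finite and has a bounded density on $B$. Thus $M_t(g_\eps^x)\to M_t(g^x)$ in $L^2$ for $x\in B'$. Letting $\eps\downarrow0$ in \eqref{tan} gives the usual Tanaka formula
\begin{equation}\label{tan0}
L_t^x=(\mu+\cO_t-X_t)*g(x)+M_t(g^x1_{B^c})+M_t(g^x1_B)\quad\text{a.s., for each }x\in B'.
\end{equation}
For $x$ near $B'$, every $x$-derivative of $g^x1_{B^c}$ is uniformly bounded and has uniformly bounded $L^2$ norm. By the $L^2$ isometry and Sobolev embedding, $M_t(g^x1_{B^c})$ has a version that is smooth near $B'$. The same holds for the integral of $g^x1_{B^c}$ against a white noise.

\subsection{The martingale term}

We split $M$ according to the local time already accumulated at each site. This is a sitewise form of the Dubins--Schwarz time change. Let $W'$ be a white noise independent of $X$. For $f\in L^2$ define
\begin{align*}
I(f)&=\int_0^t\!\!\int_Bf(y)1_{\{L_s^y\le\ell\}}\,M(ds,dy),\\
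\mathcal W(f)&=I(f)+\int f(y)\sqrt{(\ell-L_t^y1_B(y))^+}\;W'(dy).
\end{align*}
On $B$ we have $X_s(dy)\,ds=d_sL_s^y\,dy$, and $s\mapsto L_s^y$ is continuous. So the bracket of the martingale defining $I(f)$ is
\[
[I(f)]=\int_Bf(y)^2(L_t^y\wedge\ell)\,dy\le\ell\|f\|_2^2 .
\]
Given $X$, the $W'$ integral is Gaussian with variance $\ell\|f\|_2^2-[I(f)]$. Since the bracket is bounded, $E\exp(iI(f)+\frac12[I(f)])=1$. Therefore
\[
Ee^{i\mathcal W(f)}=e^{-\ell\|f\|_2^2/2}.
\]
Thus $\mathcal W$ is a white noise of variance $\ell$, and $\widetilde Z(x)=\mathcal W(g^x)$ has the law of $\sqrt\ell\,Z$.

Next put
\[
R(x)=\int_0^t\!\!\int_Bg^x(y)1_{\{\ell<L_s^y\le\ell+\eta\}}\,M(ds,dy).
\]
The bracket of $R(x)-R(x')$ is at most $\eta\|g^x-g^{x'}\|_2^2=\eta\rho(x-x')^2$. The exponential martingale inequality shows that $R/\sqrt\eta$ satisfies \eqref{subg}. We take continuous versions of $\widetilde Z$ and $R$. This proves (i).

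On $\mathcal E$, the part of $M_t(g^x1_B)$ that comes from $\{L_s^y>\ell+\eta\}$ has zero bracket, so it vanishes. Also, on $\mathcal E$ the $W'$ integrand vanishes on $B$. Hence, a.s.\ on $\mathcal E$,
\[
M_t(g^x1_B)=\widetilde Z(x)+R(x)-\sqrt\ell\int_{B^c}g^x(y)\,W'(dy).
\]
Insert this into \eqref{tan0}. By continuity, the resulting identity holds for all $x\in B'$ at once. Every term of $L_t-\widetilde Z-R$ was shown in Section 4.1 to have modulus $o(\omega_d(\delta))$. This proves (ii). \qed

\appendix
\section{Proof of Proposition \ref{pG}}

The covariance function of $Z$ is
\[
q(x)=\frac{|x|\,K_1(\sqrt2\,|x|)}{\sqrt2\,\pi}\quad(d=2),\qquad
q(x)=\frac{e^{-\sqrt2\,|x|}}{2\sqrt2\,\pi}\quad(d=3),
\]
where $K_1$ is the modified Bessel function. So $\rho$ is radial and increasing. As $\delta\downarrow0$,
\[
\rho(\delta)^2=\frac{\delta^2}{\pi}\Big(\log\frac1\delta+O(1)\Big)\quad(d=2),\qquad
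\rho(\delta)^2\sim\frac\delta\pi\quad(d=3).
\]
In both cases $\omega_d(\delta)\sim\rho(\delta)\sqrt{2d\log(1/\delta)}$.

\medskip\noindent\emph{Upper bound.} Work in a cube whose interior contains $D$. By \eqref{subg} and the Borel--Cantelli lemma, for all large $k$ the values of $V$ at neighboring points of $2^{-k}\Z^d$ differ by at most $C\omega_d(2^{-k})$. Dyadic chaining gives a continuous version whose modulus is eventually at most $C\omega_d$, with $C$ deterministic.

Fix an integer $j$ and $\eta>0$. There are $O_j(2^{kd})$ pairs $x',y'\in2^{-k-j}\Z^d$ in the cube with $|x'-y'|\le2^{2-k}$. By Borel--Cantelli again, for large $k$ all of them satisfy
\[
|V(x')-V(y')|\le\rho(x'-y')\sqrt{(2d+\eta)k\log2}.
\]
Let $2^{-k-1}<\delta\le2^{-k}$ and $|x-y|\le\delta$. Move $x$ and $y$ to nearest lattice points $x',y'$. For large $k$ this costs at most $C2^{-j/2}\omega_d(\delta)$, and $|x'-y'|\le(1+C2^{-j})\delta$. Let $\delta\downarrow0$, and then $j\to\infty$ and $\eta\downarrow0$. This gives $\limsup\Omega_D(V,\delta)\le1$.

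\medskip\noindent\emph{Lower bound.} Fix a unit vector $e$ and put $\Delta(x)=Z(x+\delta e)-Z(x)$. The covariance of $\Delta(x)$ and $\Delta(x+z)$ is $2q(z)-q(z+\delta e)-q(z-\delta e)$. For $2\delta\le|z|\le1$, differentiating $q$ twice shows that this is at most
\begin{equation}\label{cov}
\frac{\delta^2}{\pi}\Big(\log\frac1{|z|}+C\Big)\quad(d=2),\qquad \frac{C\delta^2}{|z|}\quad(d=3).
\end{equation}
Let $Q$ be a closed cube of side $a\le1/2$ in the interior of $D$. We claim that
\begin{equation}\label{claim}
\liminf_{\delta\downarrow0}\frac{E\max_Q\Delta}{\omega_d(\delta)}\ge1 .
\end{equation}
Write $e_n\sim\sqrt{2\log n}$ for the expected maximum of $n$ independent standard normal variables.

In $d=3$, take the $n\asymp\delta^{-3(1-\eta)}$ points of a grid in $Q$ with spacing $\delta^{1-\eta}$. By \eqref{cov}, the correlations of $\Delta$ at these points tend to $0$ uniformly from above, in the sense that their positive parts do. The Sudakov--Fernique inequality gives $E\max_Q\Delta\ge(1-o(1))\rho(\delta)e_n$. Let $\eta\downarrow0$ to get \eqref{claim}.

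In $d=2$, fix a large even integer $v$. Divide $Q$ into $v^2$ equal squares and keep the $v^2/4$ squares whose two indices are even. Repeat this inside each kept square for $n$ generations, where $n$ is the largest integer with $av^{-n-1}\ge\delta$. Choose one point in each final square.

If the last square containing two chosen points $x,x'$ has generation $k$, then $|x-x'|\ge\delta v^{n-k}$. By \eqref{cov},
\[
E\big(\Delta(x)-\Delta(x')\big)^2\ge\frac{2\delta^2}{\pi}(n-k)(\log v-C),
\]
with $C$ independent of $v$. The right side is the corresponding quantity for a Gaussian branching random walk with $v^2/4$ children per vertex and step variance $\delta^2(\log v-C)/\pi$. Apply the Sudakov--Fernique inequality, and follow the largest step in each generation of the walk. This gives
\[
E\max_Q\Delta\ge n\,\frac{\delta}{\sqrt\pi}\,\sqrt{\log v-C}\;e_{v^2/4}.
\]
Since $n\sim\log(1/\delta)/\log v$, letting $v\to\infty$ proves \eqref{claim}.

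Finally, $\Delta$ has variance $\rho(\delta)^2$. Gaussian concentration and \eqref{claim} show that, for each $\eta\in(0,1)$ and all small $\delta$,
\[
P\big(\Omega_D(Z,\delta)<1-\eta\big)\le\delta^{c(\eta)}.
\]
Apply the Borel--Cantelli lemma along $\delta=(1-\eta)^k$. Between these values, use the monotonicity of $\omega_d(\delta)\Omega_D(Z,\delta)$ in $\delta$. Letting $\eta\downarrow0$ gives $\liminf\Omega_D(Z,\delta)\ge1$ a.s. \qed

\end{document}
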